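\documentclass[a4paper]{amsart}
\usepackage[top=30mm,bottom=20mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Uniqueness and collisions for squared Bessel particles]{Squared Bessel particle systems: all solutions, collisions at zero and exact first-collision asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10; Secondary 60J60, 60K35}
\keywords{Squared Bessel particle systems, pathwise uniqueness, sticky solutions, multiple collisions, persistence exponents}

\begin{document}

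\begin{abstract}
Lenczewska, Ma\l ecki and So\l tysiak proved that the signed squared Bessel system with $N$ particles, repulsion $\kappa>0$ and dimension $\delta\in\mathbb R$ has exactly one non-sticky solution. We determine, for all parameters and each initial state, whether uniqueness survives when non-stickiness is dropped. For integers $|\delta|\le N-2$ there is a threshold, equal to $1$ if $N-\delta$ is even and to $1/2$ if it is odd. For $\kappa$ below the threshold, uniqueness fails from every state. Otherwise it fails on a single face of the Weyl chamber. We describe all solutions, and we find how many particles of the non-sticky solution can meet at zero. For $\kappa<1$ we prove that the first collision time has tail $H(x)t^{-\theta}(\log t)^e(1+o(1))$, and we identify $\theta$ and $e$ for every $\delta$ and all initial signs. This closes the gap between the known upper and lower powers.
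\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$, $\kappa>0$ and $\delta\in\mathbb R$, and let $B$ be an $N$-dimensional Brownian motion in a filtration satisfying the usual conditions. This paper concerns the \emph{indicator equation}
\begin{equation}\label{eq:ind}
 dY_i=2\sqrt{|Y_i|}\,dB_i+\kappa\Bigl(\delta+\sum_{j\ne i}\frac{|Y_i|+|Y_j|}{Y_i-Y_j}\one_{\{Y_i\ne Y_j\}}\Bigr)dt,\qquad i=1,\dots,N,
\end{equation}
in the chamber $\mathcal C_A=\{x\in\mathbb R^N:x_1\le\dots\le x_N\}$. When several particles meet at zero, both their noise and their mutual repulsion are switched off. We ask when such meetings happen and what the particles can do afterwards.

For $\kappa=1$ and nonnegative particles, \eqref{eq:ind} governs the spectrum of the Wishart process \cite{Bru}. Graczyk and Ma\l ecki \cite{GM19} studied the signed system at $\kappa=1$. They found examples of nonuniqueness and showed that, between sign changes, the positive and the negative particles evolve independently. Jourdain and Kahn \cite{JK} treated nonnegative systems with $\kappa<1$, including multiple collisions at zero. Weak existence for \eqref{eq:ind} and uniqueness in the non-sticky class are part of the theory of Ma\l ecki \cite{M26}.

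Our starting point is the paper of Lenczewska, Ma\l ecki and So\l tysiak \cite{LMS}. Its main theorem gives a pathwise unique non-sticky strong solution for all parameters and initial states. Three questions remain open there. First, for $\delta$ in
\[
 \mathcal R_N=\mathbb Z\cap[2-N,N-2],
\]
other solutions are constructed only from states which already contain a suitable block of zeros, and uniqueness from the remaining states is undecided. Second, multiple collisions at zero are analysed for one three-particle family. Third, for $\kappa<1$ the first collision time $\tau_A$ is shown to satisfy
\begin{equation}\label{eq:old}
 c_x\,t^{-\binom N2(1-\kappa)}\le\PP_x(\tau_A>t)\le C_x\,t^{-(N-1)(1-\kappa)}
\end{equation}
for large $t$, and these powers differ when $N\ge3$. We answer all three questions.

\subsection{Solutions and main results}

As in \cite{LMS}, a \emph{solution} of \eqref{eq:ind} is a continuous adapted $\mathcal C_A$-valued process whose interaction terms are locally absolutely integrable and which satisfies the equation for all times. It is \emph{non-sticky} if its coordinates are distinct at Lebesgue-almost every time. We reserve the letter $X$ for the non-sticky solution of \cite[Theorem~1]{LMS}, and $\PP_x$ for its law.

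All our answers are expressed through the number
\[
 c=\frac{N+1-\delta}{2}.
\]
Particles with index below $c$ end up on the negative side, and those with index above $c$ on the positive side. Put
\[
 \mathcal I=\bigl\{r>0:\ c-r,\,c+r\in\{1,\dots,N\}\bigr\},\qquad F_r=\{y\in\mathcal C_A:y_{c-r}=y_{c+r}=0\}\quad(r\in\mathcal I).
\]
The set $\mathcal I$ is nonempty exactly when $\delta\in\mathcal R_N$. In that case let $r_0=\min\mathcal I$ and $\kappa_*=1/(2r_0)$, so that
\[
 (r_0,\kappa_*)=\begin{cases}(\frac12,1),&N-\delta\text{ even},\\ (1,\frac12),&N-\delta\text{ odd}.\end{cases}
\]

\begin{theorem}[Uniqueness from a given state]\label{thm:unique}
For $x\in\mathcal C_A$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every solution of \eqref{eq:ind} started from $x$ equals $X$.
\item Uniqueness in law holds for \eqref{eq:ind} started from $x$.
\item Either $\delta\notin\mathcal R_N$, or $\delta\in\mathcal R_N$, $\kappa\ge\kappa_*$ and $x\notin F_{r_0}$.
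\end{enumerate}
If {\rm(c)} fails, there are uncountably many strong solutions from $x$ with distinct laws.
\end{theorem}

The cases $\delta\notin\mathcal R_N$ and $x\in F_{r_0}$ are Theorem~5 and Proposition~4 of \cite{LMS}. For $\kappa=1$, a criterion in terms of the numbers of positive and negative coordinates is stated in Theorem~2 of the arXiv version of \cite{GM19}. That condition is sufficient, but it is not necessary. For example, it fails for $N=2$, $\delta=0$, $x=(-1,1)$. There $Y_2-Y_1$ is a squared Bessel process of dimension two, so no collision occurs and the solution is unique.

We can also describe all solutions. For $r\in\mathcal I$ and a starting point in $F_r$, the \emph{$r$-pinned solution} is the strong solution of \cite[Proposition~3]{LMS}. It keeps the particles with $|i-c|\le r$ at zero, while the two outer groups follow non-sticky one-sided systems. By the $0$-pinned solution we mean the non-sticky one, and we set $F_0=\mathcal C_A$. Call a solution $Y$ \emph{elementary} if there are stopping times $0=\sigma_0\le\sigma_1\le\cdots\to\infty$ and $\mathcal F_{\sigma_l}$-measurable $\rho_l\in\mathcal I\cup\{0\}$ such that, on $\{\sigma_l<\infty\}$, we have $Y(\sigma_l)\in F_{\rho_l}$ and $Y$ follows the $\rho_l$-pinned solution from $\sigma_l$ to $\sigma_{l+1}$. Every such sequence of choices produces a solution.

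\begin{theorem}[All solutions]\label{thm:all}
Let $\delta\in\mathcal R_N$ and $x\in\mathcal C_A$, and fix the filtration and $B$.
\begin{enumerate}[(i)]
\item A process solves \eqref{eq:ind} from $x$ if and only if it is a limit of elementary solutions from $x$, uniformly on compact time intervals in probability.
\item Let $r\in\mathcal I$. If $2\kappa r<1$, some elementary strong solution from $x$ almost surely reaches $F_r$ and stays there. If $2\kappa r\ge1$, then almost surely no given solution visits $F_r$ after having been outside $F_r$.
\item If $\kappa\ge\kappa_*$, every solution is elementary, with $\rho_l$ nonincreasing.
\end{enumerate}
\end{theorem}

Part (i) is in the spirit of the Engelbert--Schmidt description of scalar solutions by time delays \cite{ES}. A time change is not available here, since the outer particles keep moving while the inner ones wait.

We next return to $X$. Three of its particles never meet away from zero at a positive time \cite[Theorem~6]{LMS}. The following result settles the case of zero.

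\begin{theorem}[Multiplicity at zero]\label{thm:mult}
Let $x\in\mathcal C_A$ and $2\le m\le N$, and let $s_m$ be the sum of the $m$ smallest of the numbers $|1-c|,\dots,|N-c|$. The set of times $t>0$ at which at least $m$ coordinates of $X(t)$ vanish is almost surely unbounded if $\kappa s_m<1$, and almost surely empty if $\kappa s_m\ge1$.
\end{theorem}

For nonnegative systems this is the threshold of \cite[Proposition~2.2]{JK}. For $N=m=3$, $\delta=0$ and $x_1<x_2=0<x_3$ it is that of \cite[Proposition~9]{LMS}.

Finally, let $0<\kappa<1$, $q=1-\kappa$ and $M_n=\binom n2$. The reflection $x\mapsto(-x_N,\dots,-x_1)$ replaces $\delta$ by $-\delta$ and $c$ by $N+1-c$. By ordering, we cannot have both $x_i>0$ for some $i\le c$ and $x_j<0$ for some $j\ge c$. So it is no restriction to assume
\begin{equation}\label{eq:norm}
 c\le N\qquad\text{and}\qquad x_i\le0\ \text{ for all }i\le c.
\end{equation}
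Under this normalization, put
\begin{equation}\label{eq:kL}
 k=\#\{i:i<c\},\qquad L=L(x)=\max\bigl(k,\#\{i:x_i<0\}\bigr),
\end{equation}
and define
\begin{equation}\label{eq:theta}
 \theta_j=qM_N+j\,(j+1-qN-\kappa c),\qquad k\le j\le N.
\end{equation}
There is one exception. In the \emph{mixed case}, when $1<c<N$ and $c\notin\mathbb Z$, we replace the value at $j=k$ by
\begin{equation}\label{eq:theta-mixed}
 \theta_k=q(M_k+M_{N-k})+\lambda .
\end{equation}
To define $\lambda$, write $\Delta(y)=\prod_{i<j}(y_j-y_i)$, and let $\Pi_{n,\beta,d}$ be the Laguerre ensemble, that is, the probability measure on $\{0\le y_1\le\dots\le y_n\}$ with density proportional to $\Delta(y)^\beta\prod_iy_i^{d/2-1}e^{-y_i/2}$. Set
\[
 a=\kappa(k+1-c),\qquad b=\kappa(c-k),\qquad \Pi(du,dv)=\Pi_{k,2-\kappa,2b}(du)\,\Pi_{N-k,2-\kappa,2a}(dv),
\]
\begin{equation}\label{eq:lambda}
 \mathcal E(f)=2\int\Bigl(\sum_iu_i(\partial_{u_i}f)^2+\sum_iv_i(\partial_{v_i}f)^2\Bigr)d\Pi,\qquad \lambda=\inf_f\mathcal E(f).
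\end{equation}
The infimum runs over bounded Lipschitz $f$ with $\int f^2d\Pi=1$ which vanish when $u_1+v_1$ is small enough.

\begin{theorem}[First-collision asymptotics]\label{thm:tail}
Let $0<\kappa<1$, and let $x_1<\dots<x_N$ satisfy \eqref{eq:norm}. Put $\theta=\min_{k\le j\le L}\theta_j$, and let $e+1$ be the number of indices attaining this minimum. Then there is $H(x)\in(0,\infty)$ such that
\[
 \PP_x(\tau_A>t)\sim H(x)\,t^{-\theta}(\log t)^e\qquad(t\to\infty).
\]
\end{theorem}

The order of this tail was obtained in \cite{LMS} for $N=2$ and for systems which stay on one half-line. For the latter, exact formulas in the Dunkl range are due to Demni \cite{Demni}. In general neither power in \eqref{eq:old} is the true one, and the tail depends on the initial signs. Here are three examples.
\begin{itemize}
\item If $\delta=0$ and $N$ is odd, then $\theta=q(N^2-1)/4$ and $e=0$ for every $x$.
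\item If $N=3$, $\kappa=1/3$ and $\delta=4$, the tail has order $t^{-2}$ when $x_1\ge0$, and order $t^{-2}\log t$ when $x_1<0$.
\item If $N=3$ and $\delta=1$, then $\theta/q\to1+\pi/2$ as $\kappa\uparrow1$, by Proposition~\ref{prop:lambda} below.
\end{itemize}
We have no closed formula for $\lambda$. The last example shows that it is not, in general, a rational function of the parameters with rational coefficients. Related exponents for joint zeros of independent Bessel processes are studied in \cite{BBT,Profeta}.

Section~\ref{sec:signs} describes how the signs of the particles evolve. Section~\ref{sec:sol} proves Theorems~\ref{thm:unique} and~\ref{thm:all}, Section~\ref{sec:mult} proves Theorem~\ref{thm:mult}, and Section~\ref{sec:tail} proves Theorem~\ref{thm:tail}.

\section{The passage through zero}\label{sec:signs}

\subsection{The equation centred at $c$}

We write $S(y)=\sum_i|y_i|$ and $\sgn0=0$. The letter $C$ denotes constants which may change from line to line. We use the following consequence of the occupation formula \cite[Chapter~VI]{RY}.
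\begin{itemize}
\item[(LT)] If a continuous semimartingale $Z$ satisfies $\int_0^t\one_{\{Z\ne0\}}|Z|^{-1}d\langle Z\rangle<\infty$ for all $t$, then both its one-sided local times at zero vanish, and its finite-variation part does not charge $\{Z=0\}$.
\end{itemize}
By \cite[Lemma~2]{LMS}, every solution $Y$ has the following property.
\begin{itemize}
\item[(P)] For almost every $t$, the nonzero coordinates of $Y(t)$ are distinct, and $\{i:Y_i(t)=0\}$ is empty or is an interval of indices with midpoint $c$.
\end{itemize}
Indeed, the relation $\delta=\#\{i:Y_i>0\}-\#\{i:Y_i<0\}$ obtained there says that the zero block has midpoint $c$. The proof of pathwise uniqueness for non-sticky solutions \cite[Lemma~3]{LMS} applies up to any stopping time, and we use it in this form.

Put $a_i=2\kappa(i-c)$ and
\[
 w_{ij}(y)=\frac{2\min(|y_i|,|y_j|)}{|y_i-y_j|}\quad\text{if }y_iy_j>0\text{ and }y_i\ne y_j,\qquad w_{ij}(y)=0\quad\text{otherwise}.
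\]
For $y_i\ne y_j$ we have $(|y_i|+|y_j|)/|y_i-y_j|=1+w_{ij}(y)$. Hence, for processes with property (P), equation \eqref{eq:ind} is equivalent to
\begin{equation}\label{eq:centred}
 dY_i=2\sqrt{|Y_i|}\,dB_i+\Bigl(a_i\one_{\{Y_i\ne0\}}+\kappa\sum_j\sgn(i-j)\,w_{ij}(Y)\Bigr)dt .
\end{equation}
For a nonempty set $K$ of indices let $Z_K=\sum_{i\in K}|Y_i|$. Tanaka's formula and (LT) give
\begin{equation}\label{eq:ZK}
 dZ_K=2\sqrt{Z_K}\,dW_K+\Bigl(\sum_{i\in K}a_i\sgn Y_i+\kappa\sum_{i\in K,\,j\notin K}\sgn(|Y_i|-|Y_j|)\,w_{ij}(Y)\Bigr)dt .
\end{equation}
Here $W_K$ is a Brownian motion given by stochastic integrals against $B_i$, $i\in K$. Disjoint sets therefore give independent Brownian motions. Whenever the drift in \eqref{eq:ZK} is bounded on one side by a constant, we may compare $Z_K$ with the squared Bessel process of that dimension driven by $W_K$. In particular, if the drift is at most some constant $D<2$ from a finite stopping time on, the zero set of $Z_K$ is unbounded. In the opposite direction we use a pathwise criterion.

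\begin{lemma}[Inaccessibility of zero]\label{lem:barrier}
Let $Z\ge0$ satisfy $dZ=2\sqrt Z\,dW+D(t)\,dt$. Almost surely there are no $s<t$ and $C<\infty$ such that $Z>0$ on $[s,t)$, $Z(t)=0$, and $D\ge2-CZ$ almost everywhere on $[s,t]$.
\end{lemma}

\begin{proof}
We may take $s$ rational. From $s$ until the next zero, $d\log Z=dM+(D-2)Z^{-1}dt$ with $M$ a continuous local martingale. In the situation described, $M$ would tend to $-\infty$. This has probability zero, because $M$ is a time-changed Brownian motion.
\end{proof}

The next lemma extends \cite[Lemma~4]{LMS} from the first particle to all of them.

\begin{lemma}[No return]\label{lem:noreturn}
Let $Y$ be a solution. If $i\ge c$, then $Y_i$ stays nonnegative from the first time it is nonnegative. If $i\le c$, it stays nonpositive from the first time it is nonpositive.
\end{lemma}

\begin{proof}
Let $i\ge c$. By Tanaka's formula and \eqref{eq:centred}, the process $\sum_{l\ge i}Y_l^-$ has drift
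\[
 -\sum_{l\ge i}\one_{\{Y_l<0\}}\Bigl(a_l+\kappa\sum_{j<i}w_{lj}(Y)\Bigr)\le0 .
\]
It is a nonnegative local supermartingale, so it is absorbed at zero. The second assertion follows by reflection.
\end{proof}

Thus no solution can leave the cone
\[
 \mathcal D=\{y\in\mathcal C_A:\ y_i\le0\text{ for }i\le c,\ \ y_i\ge0\text{ for }i\ge c\},
\]
which contains $F_r$ for every $r\in\mathcal I$. In $\mathcal D$, of two coordinates with the same sign, the one whose index is farther from $c$ has at least as large a modulus.

\subsection{One-sided systems}

For $n\ge1$, $\beta>0$ and $d\in\mathbb R$, let $\Lag(n,\beta,d)$ denote the non-sticky solution with parameters $(N,\kappa,\delta)=(n,\beta,n-1+d/\beta)$ and nonnegative initial state. It solves
\begin{equation}\label{eq:lag}
 dV_i=2\sqrt{V_i}\,dW_i+\Bigl(d+2\beta\sum_{j\ne i}\frac{V_i}{V_i-V_j}\Bigr)dt .
\end{equation}
This holds for all times if $d>0$. If $d\le0$ we use the process only until $V_1$ reaches zero. Groups with $n=0$ are ignored.

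The transition density is known from Dunkl theory for $d>1$. We need it for every $d>0$. Let $A=(d+\beta(n-1))/2$ and
\[
 \mathsf F(v,y)=\sum_{\mathbf m}\frac{C_{\mathbf m}(v/2)\,C_{\mathbf m}(y/2)}{[A]_{\mathbf m}\,|\mathbf m|!\,C_{\mathbf m}(1,\dots,1)},\qquad [A]_{\mathbf m}=\prod_{i=1}^n\bigl(A-\tfrac\beta2(i-1)\bigr)_{m_i}.
\]
The sum is over partitions with at most $n$ parts, and $(\cdot)_m$ is the rising factorial. The $C_{\mathbf m}$ are the Jack polynomials of parameter $2/\beta$. They are homogeneous of degree $|\mathbf m|$, have nonnegative coefficients, and satisfy $\sum_{|\mathbf m|=l}C_{\mathbf m}(y)=(\sum_iy_i)^l$.

\begin{lemma}[Transition density]\label{lem:density}
Let $V$ be $\Lag(n,\beta,d)$ with $d>0$ and $V(0)=v$. Then $V(t)/t$ has density $\Phi(v/t,\cdot)$ with respect to $\Pi_{n,\beta,d}$, where $\Phi(v,y)=e^{-S(v)/2}\,\mathsf F(v,y)$. The function $\Phi$ is continuous and satisfies
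\begin{equation}\label{eq:Phi}
 \Phi(0,y)=1,\qquad 0<\Phi(v,y)\le\exp\bigl(C\sqrt{S(v)S(y)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For complex $d$ with $\operatorname{Re}d\ge2\varepsilon$, $0<\varepsilon\le1$, and $|\mathbf m|=l$, we have $|[A]_{\mathbf m}|\ge\varepsilon^l\prod_im_i!\ge(\varepsilon/n)^l\,l!$. Also $C_{\mathbf m}(v)\le S(v)^lC_{\mathbf m}(1,\dots,1)$. So the series is dominated by $\sum_l(CS(v)S(y))^l/l!^2$. This proves \eqref{eq:Phi} and analyticity in $d$.

The generator $\mathcal L$ of \eqref{eq:lag} maps a symmetric polynomial $f$ to a symmetric polynomial of lower degree. The sum $S(V)$ is a squared Bessel process, so it has all moments. It\^o's formula gives $\EE f(V(t))=\sum_lt^l\mathcal L^lf(v)/l!$, a finite sum which is a polynomial in $d$. We claim that
\[
 \sum_l\frac{t^l}{l!}\mathcal L^lf(v)=\int f(ty)\,\Phi(v/t,y)\,\Pi_{n,\beta,d}(dy).
\]
For $d>1$ and $v$ in the open chamber, $V$ is the coordinatewise square of the radial Dunkl process of type $B_n$ with multiplicities $(d-1)/2$ and $\beta/2$. The density in the lemma is the known one in that case; see \cite{BF,Rosler} and \cite[Sections 1, 2 and 4]{Demni}. So the claim holds there, and by continuity for all $v$. After multiplication by the normalizing constant of $\Pi_{n,\beta,d}$, both sides are analytic in $\operatorname{Re}d>0$. Hence the claim holds for all $d>0$. The symmetrizations of the two laws thus have the same moments. They have an exponential moment, so they coincide.
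\end{proof}

\subsection{The successive crossings}

Assume \eqref{eq:norm}, with $\kappa>0$ and $x\in\mathcal C_A$ otherwise arbitrary, and let $k,L$ be as in \eqref{eq:kL}. For $j>k$ put $T_j=\inf\{t\ge0:X_j(t)\ge0\}$, with $T_{N+1}=0$. For $\kappa=1$ the decomposition below goes back to \cite[Section~5]{GM19}. The additional point is that each crossing particle is alone at zero, however weak the repulsion.

\begin{lemma}[Phases]\label{lem:phases}
Almost surely $0=T_{L+1}<T_L<\dots<T_{k+1}<\infty$, and the following hold.
\begin{enumerate}[(i)]
\item For $k<j\le L$, on $[T_{j+1},T_j]$ the groups $U=(-X_j,\dots,-X_1)$ and $V=(X_{j+1},\dots,X_N)$ follow conditionally independent processes $\Lag(j,\kappa,-a_j)$ and $\Lag(N-j,\kappa,a_{j+1})$.
\item For $k<j\le L$, the coordinate $X_j$ is the only one which vanishes at $T_j$.
\item The process enters $\mathcal D$ at $T_{k+1}$. Afterwards it is $\Lag(N,\kappa,a_1)$ if $c<1$. If $c\in\{1,\dots,N\}$, then $X_c=0$ and the two sides are conditionally independent $\Lag(k,\kappa,2\kappa)$ and $\Lag(N-k-1,\kappa,2\kappa)$. In the mixed case the two sides are conditionally independent $\Lag(k,\kappa,2b)$ and $\Lag(N-k,\kappa,2a)$.
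\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. Suppose that $T_{j+1}<\infty$ and $X_j(T_{j+1})<0$, which holds for $j=L>k$. By the strong Markov property we may take $T_{j+1}=0$. Lemma~\ref{lem:noreturn} gives $X_j<0\le X_{j+1}$ before $T_j$. The terms $w$ linking the two groups vanish, so \eqref{eq:centred} splits into two equations \eqref{eq:lag} with disjoint Brownian coordinates. Pathwise uniqueness gives (i). The drift of $|X_j|$ is at most $-a_j\le0$, so $0<T_j<\infty$.

The time $T_j$ is independent of the process $\Lag(N-j,\kappa,a_{j+1})$, and $a_{j+1}>0$. Lemma~\ref{lem:density} gives $X_{j+1}(T_j)>0$ when $j<N$.

It remains to exclude that exactly $m\ge2$ coordinates of $U$ vanish at $T_j$. Let $K=\{j-m+1,\dots,j-1\}$. For rational $s\ge0$ consider
\[
 E=\bigl\{s<T_j,\ \ Z_K(T_j)=0,\ \ |X_{j-m}|\ge2Z_K\text{ on }[s,T_j]\bigr\},
\]
where the last condition is omitted if $m=j$. It suffices to show that $\PP(E)=0$. While the last condition holds, $w_{il}\le2$ for $i\in K$ and $l\le j-m$. The interaction with $X_j$ increases $Z_K$. So the drift of $Z_K$ is at least $-C$, with $C>0$ deterministic.

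Let $\sigma_l=\inf\{t\ge s:|X_j(t)|\le1/l\}$. On $\{s<T_j\}$ we have $\sigma_l<T_j$ and $\sigma_l\uparrow T_j$. At time $\sigma_l$ start squared Bessel processes $Z'$ and $Z''$ of dimensions $0$ and $-C$, both from $Z_K(\sigma_l)\ge|X_j(\sigma_l)|>0$, driven by $W_{\{j\}}$ and $W_K$. On $E$, comparison gives $|X_j|\le Z'$ and $Z''\le Z_K$ up to $T_j$. Hence $Z''$ reaches zero no later than $Z'$. These two hitting times are conditionally independent and have positive densities on $(0,\infty)$. By scaling, the conditional probability of that order is a constant $p_*<1$. Thus $\PP(E\mid\mathcal F_{\sigma_l})\le p_*$ for all $l$. The event $E$ belongs to $\bigvee_l\mathcal F_{\sigma_l}$, so L\'evy's zero-one law gives $\PP(E)=0$. This proves (ii) and completes the induction.

By \eqref{eq:norm} and Lemma~\ref{lem:noreturn}, $X_i\le0$ at all times for $i\le c$. So $T_{k+1}$ is the entrance time of $\mathcal D$. In $\mathcal D$ equation \eqref{eq:centred} splits as before, which gives (iii).
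\end{proof}

\section{Solutions of the indicator equation}\label{sec:sol}

In this section $\delta\in\mathcal R_N$. Let $\tau_0$ be the first time at which $X$ lies in $F_{r_0}$. By (P), any solution is non-sticky until it reaches $F_{r_0}$. Therefore every solution from $x$ equals $X$ up to $\tau_0$, and lies in $\mathcal D$ from then on.

\subsection{Accessible faces and uniqueness}

While the particles with $|i-c|<r$ are pinned, the distance between the particles $c-r$ and $c+r$ behaves near zero like a squared Bessel process of dimension $4\kappa r$. This explains the threshold in Theorem~\ref{thm:all}(ii).

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii) and (iii)]
Suppose $2\kappa r<1$. By Lemma~\ref{lem:phases}, $X$ enters $\mathcal D$ in finite time. From then on, for $K=\{i:|i-c|\le r_0\}$, the drift in \eqref{eq:ZK} is at most $4\kappa r_0<2$. Hence $\tau_0<\infty$. Now follow the $r_0$-pinned solution. If $r>r_0$, the drift for $K=\{i:|i-c|\le r_0+1\}$ is at most $4\kappa(r_0+1)<2$, so $F_{r_0+1}$ is reached. Continuing in this way we reach $F_r$, where we switch to the $r$-pinned solution for good.

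Suppose $2\kappa r\ge1$. Consider a path of a solution $Y$ with $Y\notin F_r$ on $[s,t)$ and $Y(t)\in F_r$, where $s<t$. Then $t\ge\tau_0$. By Lemma~\ref{lem:phases}(ii), the entrance time of $\mathcal D$ is either zero or strictly less than $\tau_0$. Increasing $s$, we may assume that $Y\in\mathcal D$ on $[s,t]$, and that the coordinates outside $J=\{i:Y_i(t)=0\}$ stay away from zero and from those in $J$. Let $K=\{i\in J:|i-c|\ge r\}$. Then $Z_K>0$ on $[s,t)$ and $Z_K(t)=0$.

By (P), the coordinates in $K$ are nonzero almost everywhere on $[s,t)$. So the first sum in \eqref{eq:ZK} is $\sum_{i\in K}|a_i|\ge4\kappa r\ge2$. The interactions with $J\setminus K$ are nonnegative, and those with the complement of $J$ are at least $-CZ_K$. Lemma~\ref{lem:barrier}, applied to the finitely many sets $K$, shows that such paths form a null set. This proves (ii).

If $\kappa\ge\kappa_*$, then $2\kappa r\ge1$ for every $r\in\mathcal I$. So $Y$ never lies in $F_r$ after the stopping time $\inf\{t:Y(t)\notin F_r\}$. These times are nonincreasing in $r$. Between two consecutive ones a fixed central block is at zero, and by (P) the other coordinates are nonzero and distinct almost everywhere. The outer groups are then non-sticky solutions of \eqref{eq:lag}, and pathwise uniqueness identifies $Y$ with the pinned solution. After the last of these times $Y$ is non-sticky. This proves (iii).
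\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For $\delta\notin\mathcal R_N$, property (P) makes every solution non-sticky, so (a) holds. If $\delta\in\mathcal R_N$, $\kappa\ge\kappa_*$ and $x\notin F_{r_0}$, then $\tau_0=\infty$ by Theorem~\ref{thm:all}(ii), and again (a) holds. Since $X$ is a strong solution, (a) implies (b).

If (c) fails, then $x\in F_{r_0}$ or $2\kappa r_0<1$, and in both cases $\tau_0<\infty$ almost surely. For $s\ge0$, follow $X$ until $\tau_0$, the $r_0$-pinned solution until $\tau_0+s$, and the non-sticky solution afterwards. This strong solution spends total time exactly $s$ in $F_{r_0}$. Different values of $s$ give different laws.
\end{proof}

\subsection{Approximation by elementary solutions}

A general solution may be held at zero on a complicated set of times. We approximate it by suppressing the small excursions from each face. Extra holding moves all particles towards zero, so the approximation is at zero whenever it has to be pinned. The comparison adapts the Tanaka argument of \cite{GM14,LMS}.

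\begin{proof}[Proof of Theorem~\ref{thm:all}(i), necessity]
Let $Y$ be a solution, $\varepsilon>0$ and $G_r=Y_{c+r}-Y_{c-r}$. Let $\mathcal H_r$ be the union of the intervals $[\sigma,\sigma')$, where $Y(\sigma)\in F_r$ and $\sigma'$ is the next time at which $G_r=\varepsilon$. Put $\rho(t)=\max\{r\in\mathcal I:t\in\mathcal H_r\}$, with $\max\varnothing=0$. This is an adapted right-continuous step process with finitely many jumps in bounded intervals. It can jump up to the value $r$ only when $Y\in F_r$. By (P),
\begin{equation}\label{eq:free}
 Y_i(t)\ne0\quad\text{for almost every $t$ with }|i-c|>\rho(t).
\end{equation}

Let $Y^\varepsilon=Y$ up to $\tau_0$. On each later interval where $\rho$ is constant, let $Y^\varepsilon$ follow the $\rho$-pinned solution. We show by induction over these intervals that this is possible and that
\begin{equation}\label{eq:order}
 |Y_i^\varepsilon|\le|Y_i|,\qquad i=1,\dots,N.
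\end{equation}
At an upward jump of $\rho$, \eqref{eq:order} puts $Y^\varepsilon$ in the required face. At a downward jump it is there already. So we only need to propagate \eqref{eq:order} through one interval. Both processes lie in $\mathcal D$, and by symmetry it suffices to treat $i>c$.

Put $D_i=Y^\varepsilon_i-Y_i$. By (LT) and Tanaka's formula, $\sum_{i>c}D_i^+$ has drift
\[
 \sum_{i>c}\one_{\{D_i>0\}}a_i\bigl(\one_{\{Y_i^\varepsilon\ne0\}}-\one_{\{Y_i\ne0\}}\bigr)
 +\kappa\sum_{c<i<j}\bigl(\one_{\{D_j>0\}}-\one_{\{D_i>0\}}\bigr)\bigl(w_{ij}(Y^\varepsilon)-w_{ij}(Y)\bigr).
\]
If $D_i>0$, the particle $Y_i^\varepsilon$ is not pinned, so the first sum vanishes almost everywhere by \eqref{eq:free}. For the same reason, in a nonzero term of the second sum both $Y_j$ and $Y_j^\varepsilon$ are positive at almost every time. On $\{0\le y_i<y_j\}$ the function $w_{ij}=2y_i/(y_j-y_i)$ is nondecreasing in $y_i$ and nonincreasing in $y_j$. Hence the second sum is nonpositive almost everywhere. Thus $\sum_{i>c}D_i^+$ is a nonnegative local supermartingale started from zero, and \eqref{eq:order} follows.

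Now $R=\sum_i|Y_i-Y_i^\varepsilon|=S(Y)-S(Y^\varepsilon)$. By \eqref{eq:ZK}, its drift is $\sum_i|a_i|\one_{\{Y_i\ne0=Y^\varepsilon_i\}}$. At almost every time at which the $i$-th term is nonzero, $Y_i^\varepsilon$ is pinned, and so $0<G_{|i-c|}\le G_\rho<\varepsilon$. The integral of the drift over $[0,T]$ is therefore at most
\[
 C\sum_{r\in\mathcal I}\int_0^T\one_{\{0<G_r(t)<\varepsilon\}}\,dt,
\]
which tends to zero in $L^1$ as $\varepsilon\downarrow0$. Since $R\ge0$ and $R(0)=0$, optional stopping shows that $\sup_{t\le T}R(t)\to0$ in probability.
\end{proof}

\subsection{Limits of solutions}

For the converse we must check that no singular drift appears in the limit, and that the zero block remains centred at $c$.

\begin{proof}[Proof of Theorem~\ref{thm:all}(i), sufficiency]
Let solutions $Y^n$ from $x$ converge to $Y$. Along a subsequence, $Y^n$ and the stochastic integrals in \eqref{eq:centred} converge locally uniformly almost surely. The drift integrals $A_i^n$ then converge to $A_i=Y_i-x_i-\int2\sqrt{|Y_i|}\,dB_i$. For every $l$, the function $\sum_{i\ge l}A_i^n(t)+t\sum_i|a_i|$ is nondecreasing. Hence each $A_i$ has locally finite variation. The function $w_{ij}$ is lower semicontinuous, so the same monotone sums and Fatou's lemma show that $w_{ij}(Y)$ is locally integrable.

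We identify $dA_i$. On $\{Y_i=0\}$ it vanishes by (LT), and so does the drift in \eqref{eq:centred}. For an interval $J$ of indices, let $E_J$ be the set of times at which $J$ is a maximal block of equal nonzero coordinates. Near any time in $E_J$, the drift of $\sum_{i\in J}Y_i^n$ converges uniformly, because the interactions inside $J$ cancel. For $|J|=1$ this gives \eqref{eq:centred} on $E_J$. For $|J|\ge2$ the set $E_J$ is Lebesgue-null, by the occupation formula for a gap in $J$. So $\sum_{i\in J}dA_i$ vanishes on $E_J$. Moreover, each gap $G=Y_{i+1}-Y_i$ satisfies
\[
 \one_{\{G>0\}}G^{-1}d\langle G\rangle\le4\bigl(1+w_{i,i+1}(Y)\bigr)dt .
\]
By (LT), the measures $dA_i$, $i\in J$, agree on $E_J$. They therefore all vanish there, and $Y$ satisfies \eqref{eq:centred}.

It remains to check the statement about zeros in (P) after time $\tau_0$. There all the processes lie in $\mathcal D$. Summing \eqref{eq:centred} over $i>c$, for $Y^n$ and for $Y$, we obtain
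\[
 \sum_{i>c}a_i\int_{\tau_0}^{T}\one_{\{Y_i^n\ne0\}}\,dt\longrightarrow\sum_{i>c}a_i\int_{\tau_0}^{T}\one_{\{Y_i\ne0\}}\,dt\qquad(T>\tau_0).
\]
Here $a_i>0$ and $\liminf_n\one_{\{Y_i^n\ne0\}}\ge\one_{\{Y_i\ne0\}}$. Hence $\one_{\{Y_i^n\ne0\}}\to\one_{\{Y_i\ne0\}}$ in $L^1([\tau_0,T])$. The same holds for $i<c$, and trivially for $i=c$. So $Y$ inherits (P) from the $Y^n$, and it solves \eqref{eq:ind}.
\end{proof}

\section{Multiple collisions at zero}\label{sec:mult}

By Lemma~\ref{lem:phases}, only particles which are already on their final side can take part in a collision at zero at a positive time. Each of them contributes $|a_i|$ to the dimension of the block.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
The number $s_m$ is invariant under reflection, so we assume \eqref{eq:norm}. Suppose $\kappa s_m<1$, and let $K$ consist of $m$ indices closest to $c$. After $T_{k+1}$ the process is in $\mathcal D$, and the interaction terms in \eqref{eq:ZK} are nonpositive. The drift of $Z_K$ is at most $2\kappa s_m<2$, so its zero set is unbounded.

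Suppose $\kappa s_m\ge1$, and consider a path for which $J=\{i:X_i(t)=0\}$ has at least $m$ elements at some $t>0$. By Lemma~\ref{lem:phases}(ii), either $t>T_{k+1}$, or $T_{j+1}<t<T_j$ for some $j>k$. In the second case every $i\in J$ satisfies $i>j\ge c$. By (P) and non-stickiness, $X_i\ne0$ almost everywhere for $i\ne c$. In both cases, therefore, $a_i\sgn X_i=|a_i|$ almost everywhere near $t$ for all $i\in J$. The other coordinates stay away from zero near $t$. So the drift of $Z_J$ there is at least $2\kappa s_m-CZ_J\ge2-CZ_J$. By non-stickiness there are times $s<t$ arbitrarily close to $t$ with $Z_J(s)>0$. The first zero of $Z_J$ after such a time is excluded by Lemma~\ref{lem:barrier}.
\end{proof}

\section{The first collision time}\label{sec:tail}

Throughout this section $0<\kappa<1$, $q=1-\kappa$ and $\beta=2-\kappa$. Let $\Omega_j$ be the set of strictly ordered $x$ satisfying \eqref{eq:norm} with $L(x)=j$. Put $f(t,x)=\PP_x(\tau_A>t)$. Scaling gives $f(t,x)=f(t/s,x/s)$ for $s>0$. We prove the following statement by induction on $j\ge k$, where $\theta$ and $e$ are computed with $L=j$.
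\begin{itemize}
\item[$(\mathrm H_j)$] For every $x\in\Omega_j$, $f(t,x)\sim H(x)t^{-\theta}(\log t)^e$ with $0<H(x)<\infty$. Moreover,
\begin{equation}\label{eq:uniform}
 f(t,x)\le C(1+S(x))^\theta\,t^{-\theta}(\log t)^e,\qquad t\ge2,\quad x\in\Omega_j .
\end{equation}
\end{itemize}
By scaling and the bound $f\le1$, it is enough to prove both parts for $S(x)\le1$.

\subsection{Survival within one phase}

We use a Doob transform. In the Dunkl range it is Chybiryakov's absolute continuity relation, which was applied to hitting times in \cite[Section~4]{Demni}.

Let $V$ be $\Lag(n,\kappa,d)$, started from a strictly ordered $v$. We consider two ways of stopping it. In the \emph{free} case $d>0$, $\nu=0$, and $\zeta$ is the first collision time. In the \emph{killed} case $d<2$, $v_1>0$, $\nu=1-d/2$, and $\zeta$ is the first time of a collision or of a zero of $V_1$. Put
\[
 h(v)=\Delta(v)^q\prod_iv_i^\nu ,
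\]
which is homogeneous of degree $qM_n+n\nu$.

\begin{lemma}[Change of measure]\label{lem:doob}
Let $\mathbb Q_v$ be the law of $\Lag(n,\beta,d+4\nu)$. For every nonnegative functional $\Xi$ of the path on $[0,t]$,
\[
 \EE_v[\Xi;\ \zeta>t]=h(v)\,\mathbb Q_v\bigl[\Xi/h(V(t))\bigr].
\]
\end{lemma}

\begin{proof}
Write $\mathcal L_{\kappa,d}$ for the generator. We have $\mathcal L_{\kappa,d}\Delta^q=0$ on the nonnegative chamber \cite[Lemma~14]{LMS}. Conjugation by $\Delta^q$ adds $4qv_i\sum_{j\ne i}(v_i-v_j)^{-1}$ to the $i$-th drift, so it turns $\mathcal L_{\kappa,d}$ into $\mathcal L_{\beta,d}$. Further,
\[
 \frac{\mathcal L_{\beta,d}\prod_iv_i^\nu}{\prod_iv_i^\nu}=\nu(2\nu-2+d)\sum_i\frac1{v_i}+2\beta\nu\sum_{i\ne j}\frac1{v_i-v_j}=0 .
\]
So $h(V)$ is a local martingale before $\zeta$. Stop when $h(V)\le1/l$ or $S(V)\ge l$. By Girsanov's theorem and uniqueness, the density $h(V)/h(v)$ transforms the stopped law into the stopped law $\mathbb Q_v$. Under $\mathbb Q_v$ there is no collision, since $\beta>1$. In the killed case there is no zero either, since $d+4\nu=4-d>2$; see \cite[Theorems~2 and~4]{LMS}. The stopping times thus increase to $\zeta$ under the original law and to infinity under $\mathbb Q_v$. Monotone convergence finishes the proof.
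\end{proof}

Let $x\in\Omega_j$, and exclude for now the mixed case with $j=k$. Put $\zeta=\tau_A\wedge T_j$ if $j>k$, and $\zeta=\tau_A$ if $j=k$. We apply Lemma~\ref{lem:doob} to each of the independent groups in Lemma~\ref{lem:phases}. Let $h$ be the product of the corresponding functions, and let $p$ be its degree.
\begin{itemize}
\item If $j>k$, the group $U$ is killed and $V$ is free. Then $p=q(M_j+M_{N-j})+j(1+\kappa(j-c))$.
\item If $j=k$ and $c=k+1$, a zero of either group is a collision with $X_c$. Both groups are killed, with $\nu=q$. Then $p=q(M_{k+1}+M_{N-k})$.
\item If $j=k=0$ and $c<1$, there is one free group, and $p=qM_N$.
\end{itemize}
Since $M_j+M_{N-j}=M_N-j(N-j)$, in each case $p$ is the number $\theta_j$ of \eqref{eq:theta}. Lemmas~\ref{lem:density} and~\ref{lem:doob} give, for Borel $g\ge0$,
\begin{equation}\label{eq:killed}
 \EE_x\bigl[g(X(s)/s);\ \zeta>s\bigr]=s^{-p}h(x)\int g(y)\,\Phi(x/s,y)\,\mu(dy).
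\end{equation}
Here $\Phi$ is the product of the kernels of the groups, and it satisfies \eqref{eq:Phi}. The measure $\mu$ is the product of their Laguerre ensembles divided by $h$. For each group its density is proportional to $\Delta(y)\prod_iy_i^{d/2+\nu-1}e^{-y_i/2}$, with $d/2+\nu>0$. In particular $\int e^{S/4}d\mu<\infty$. Taking $g=1$ proves $(\mathrm H_k)$ outside the mixed case, with $H(x)=h(x)\int d\mu$.

\subsection{The mixed case}

Here both groups visit zero, and they collide when they do so at the same time. The change of measure removes the collisions inside the groups. We treat the remaining one as an eigenvalue problem, using the exponential time change that goes back to Breiman \cite{Breiman}.

\begin{proof}[Proof of $(\mathrm H_k)$ in the mixed case]
Identify $x\in\Omega_k$ with the pair $(u,v)$ of its two groups. Let $h=\Delta(u)^q\Delta(v)^q$, of degree $p=q(M_k+M_{N-k})$. Under $\mathbb Q_x$ let $U$ and $V$ be independent $\Lag(k,\beta,2b)$ and $\Lag(N-k,\beta,2a)$. Set $O(s)=e^{-s}(U,V)(e^s-1)$. Let $\xi$ be the first time at which $O$ lies in $\Gamma_0=\{u_1=v_1=0\}$, and put $P_sg(x)=\mathbb Q_x[g(O(s));\xi>s]$. Lemma~\ref{lem:doob} for two free groups gives
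\begin{equation}\label{eq:OU}
 f(t,x)=h(x)\,(1+t)^{-p}\,P_{\log(1+t)}(1/h)(x).
\end{equation}
Note that $1/h\in L^2(\Pi)$, because $\beta-2q=\kappa>0$.

The process $O$ is a time-homogeneous diffusion. Its generator is that of $(U,V)$ minus $\sum_iy_i\partial_i$. By Lemma~\ref{lem:density}, with $\varrho=e^{-s}$, each of its two components has transition density
\[
 (1-\varrho)^{-nA}\exp\Bigl(-\frac{\varrho\,(S(y)+S(y'))}{2(1-\varrho)}\Bigr)\,\mathsf F\Bigl(\frac{\sqrt\varrho\,y}{1-\varrho},\frac{\sqrt\varrho\,y'}{1-\varrho}\Bigr)
\]
with respect to its Laguerre ensemble, where $n$ is its size. This density is symmetric, and it is bounded on $\{S(y)\le1\}$. Hence $O$ is $\Pi$-symmetric, and
\begin{equation}\label{eq:smoothing}
 |P_1g(x)|\le C\|g\|_{L^2(\Pi)}\qquad\text{for }S(x)\le1.
\end{equation}

Polynomials symmetric in each group are dense in $L^2(\Pi)$, since $\Pi$ has an exponential moment. On such polynomials of degree $l$, the generator acts as multiplication by $-l$ plus terms of lower degree. So its spectrum is $\{0,-1,-2,\dots\}$, the eigenvalue $0$ is simple, and the multiplicities grow polynomially. In particular the semigroup of $O$ is Hilbert--Schmidt.

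By It\^o's formula, smooth functions which are symmetric in each group and have derivatives of polynomial growth belong to the domain of the generator. On them the Dirichlet form equals $\mathcal E$. Cutting off polynomials shows that those with compact support form a core, so the form is regular. Mollification and cut-off show that bounded Lipschitz functions lie in its domain, with the same formula. For later use we record the spectral gap inequality
\begin{equation}\label{eq:gap}
 \operatorname{Var}_\Pi(g)\le\mathcal E(g).
\end{equation}

By \cite[Theorems 4.4.2 and 4.4.3]{FOT}, the killed semigroup $P_s$ is symmetric, and the core functions supported off $\Gamma_0$ form a core for its Dirichlet form. So the bottom of its spectrum is the number $\lambda$ in \eqref{eq:lambda}. Its kernel is dominated by that of $O$, so $P_s$ is compact. The interior of the state space is connected and has full measure, and there $O$ is an elliptic diffusion with smooth coefficients. So $P_s$ is positivity improving. Consequently $e^{-\lambda s}$ is a simple eigenvalue, with a normalized eigenfunction $\varphi$ which is positive almost everywhere. From any $x\notin\Gamma_0$ the process is alive and in the interior at a small time with positive probability. Hence $P_1\varphi(x)>0$ for every such $x$.

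Write $P_s=P_1P_{s-1}$ and use \eqref{eq:smoothing}. For $g\in L^2(\Pi)$, $S(x)\le1$ and $s\ge1$ we get
\begin{equation}\label{eq:spectral}
 |P_sg(x)|\le Ce^{-\lambda s}\|g\|_{L^2(\Pi)},\qquad \lim_{s\to\infty}e^{\lambda s}P_sg(x)=e^\lambda P_1\varphi(x)\int g\varphi\,d\Pi .
\end{equation}
With $g=1/h$, formula \eqref{eq:OU} gives $(\mathrm H_k)$ with $\theta_k=p+\lambda$.
\end{proof}

\subsection{Proof of the asymptotic formula}

We now add one crossing at a time, splitting according to the dyadic scale of the crossing time. The phase with the smallest exponent dominates. If two exponents agree, all scales contribute, and a logarithm appears.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $j>k$ and assume $(\mathrm H_{j-1})$, with rate $\psi(t)=t^{-\theta'}(\log t)^{e'}$. Put $p=\theta_j$ and $\zeta=\tau_A\wedge T_j$. For $y\in\Omega_j$ define
\[
 g(t,y)=\PP_y(\zeta\le1,\ \tau_A>t-1),\qquad G(y)=\EE_y\bigl[H(X(\zeta));\ \zeta\le1,\ \zeta<\tau_A\bigr].
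\]
On $\{\zeta<\tau_A\}$ we have $X(\zeta)\in\Omega_{j-1}$. For $t\ge4$ the strong Markov property gives
\[
 g(t,y)=\EE_y\bigl[f(t-1-\zeta,X(\zeta));\ \zeta\le1,\ \zeta<\tau_A\bigr].
\]
By \eqref{eq:ZK}, $S(X)$ is dominated by a squared Bessel process of dimension $\sum_i|a_i|$. Hence $(\mathrm H_{j-1})$ and dominated convergence yield
\begin{equation}\label{eq:g}
 g(t,y)\le C(1+S(y))^{\theta'}\psi(t)\quad(t\ge2),\qquad \lim_{t\to\infty}\frac{g(t,y)}{\psi(t)}=G(y).
\end{equation}

We check that $\int G\,d\mu>0$. Let $y^0$ be strictly ordered with $y^0_j=0$. By \cite[Theorem~4]{LMS}, $\PP_y(\tau_A>1)\ge\Delta(y)^q(S(y)+C)^{-qM_N}$, which is bounded below near $y^0$. Comparison with dimension zero gives $\PP_y(T_j\le1)\to1$ as $y\to y^0$ in $\Omega_j$. So $\PP_y(T_j\le1<\tau_A)>0$, and hence $G>0$, on a set of positive $\mu$-measure.

Let $x\in\Omega_j$ with $S(x)\le1$. For $1\le s\le t/2$, the Markov property at time $s$, scaling and \eqref{eq:killed} give
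\[
 \PP_x(s<\zeta\le2s,\ \tau_A>t)=s^{-p}\,\psi(t/s)\,\eta(s,t/s),\qquad \eta(s,r)=h(x)\int\frac{g(r,y)}{\psi(r)}\,\Phi(x/s,y)\,\mu(dy).
\]
By \eqref{eq:Phi} and \eqref{eq:g}, $\eta$ is bounded, uniformly in $x$. It has a positive limit as $r\to\infty$ for fixed $s$. It tends to $\eta_*=h(x)\int G\,d\mu>0$ as $s,r\to\infty$ jointly. Also $\PP_x(\zeta>t/2)\le Ct^{-p}$ by \eqref{eq:killed}. Therefore, uniformly in $x$ and $t\ge2$,
\begin{equation}\label{eq:dyadic}
 f(t,x)=g(t+1,x)+\sum_{\substack{s=1,2,4,\dots\\ s\le t/2}}s^{-p}\,\psi(t/s)\,\eta(s,t/s)+O(t^{-p}).
\end{equation}

\emph{Case $\theta'<p$.} After division by $\psi(t)$, the term with index $s$ is at most $Cs^{\theta'-p}$ and has a positive limit as $t\to\infty$. So $f(t,x)/\psi(t)$ is uniformly bounded and converges to a positive number.

\emph{Case $\theta'=p$.} The sum equals $t^{-p}\sum_s(\log(t/s))^{e'}\eta(s,t/s)$. It is at most $Ct^{-p}(\log t)^{e'+1}$. For any fixed $R$, the terms with $s\le R$ or $t/s\le R$ contribute $O(\psi(t))$, as do the other two terms of \eqref{eq:dyadic}. Hence
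\[
 f(t,x)\sim\frac{\eta_*}{(e'+1)\log2}\,t^{-p}(\log t)^{e'+1}.
\]

\emph{Case $\theta'>p$.} The sum is at most $Ct^{-p}\sum_s(t/s)^p\psi(t/s)\le Ct^{-p}$, which gives the uniform bound. Keeping only the terms with $s\le\varepsilon t$, we see that
\[
 \lim_{\varepsilon\downarrow0}\ \limsup_{t\to\infty}\ t^p\,\PP_x(\zeta\le\varepsilon t,\ \tau_A>t)=0 .
\]
For fixed $\varepsilon\in(0,1/2)$, formula \eqref{eq:killed} at time $\varepsilon t$ gives
\[
 \lim_{t\to\infty}t^p\,\PP_x(\zeta>\varepsilon t,\ \tau_A>t)=\varepsilon^{-p}h(x)\int f(\varepsilon^{-1}-1,y)\,\mu(dy)>0 .
\]
So $t^pf(t,x)$ has a finite positive limit.

In each case the new exponent is $\min(\theta',\theta_j)$. The power of the logarithm is $e'$, $e'+1$ and $0$, respectively, which is the number of minimizing indices minus one. This proves $(\mathrm H_j)$, and the theorem follows by induction.
\end{proof}

\subsection{The eigenvalue}

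We finish with bounds for $\lambda$ and its first-order behaviour at the collision threshold. Put
\[
 \gamma_m(s)=\frac{\Gamma(1/2)\,\Gamma(s+m/2)}{\Gamma(m/2)\,\Gamma(s+1/2)} .
\]

\begin{proposition}[Size of $\lambda$]\label{prop:lambda}
In the mixed case, with $n=N-k$, we have $q\le\lambda\le\min\{k(1-b),\,n(1-a)\}$. For fixed $N$ and $\delta$,
\[
 \lim_{\kappa\uparrow1}\frac{\lambda}{1-\kappa}=\gamma_k(c-k)\,\gamma_n(k+1-c).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:spectral} with $g=1$, the first zero of $U_1+V_1$ has a tail of order $t^{-\lambda}$ under $\mathbb Q_x$. The drift of $U_1+V_1$ is at most $2a+2b=2\kappa$, so comparison gives $\lambda\ge q$. This zero cannot precede the first zero of $U_1$ or that of $V_1$. From interior points these have tails of order $t^{-k(1-b)}$ and $t^{-n(1-a)}$, by \cite[Theorem~3]{LMS} or, for one particle, by the classical formula. This gives the upper bound.

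For the limit use the coordinates $z=u_1+v_1$, $\omega=u_1/z$ and the vector $y'$ of the remaining variables. Then
\[
 \Pi=\chi\,z^{-q}\,dz\,\mathfrak m(d\omega,dy'),\qquad \chi=e^{-z/2}\prod_{i\ge2}\Bigl(1-\frac{u_1}{u_i}\Bigr)_+^\beta\prod_{i\ge2}\Bigl(1-\frac{v_1}{v_i}\Bigr)_+^\beta\le1 .
\]
Here $\mathfrak m$ is a constant $m_*$ times the product of the beta law with parameters $(b,a)$, of $\Pi_{k-1,\beta,2b+2\beta}$ and of $\Pi_{n-1,\beta,2a+2\beta}$. By the Laguerre form of Selberg's integral \cite{Forrester}, the normalizing constant of $\Pi_{n,\beta,d}$ is
\[
 2^{nA}\prod_{i=0}^{n-1}\frac{\Gamma(d/2+i\beta/2)\,\Gamma((i+1)\beta/2)}{\Gamma(\beta/2)} .
\]
Taking ratios, we find
\[
 m_*=\frac{2^{-\kappa}}{\Gamma(\kappa)}\cdot\frac{\Gamma(\beta/2)\Gamma(b+k\beta/2)}{\Gamma(k\beta/2)\Gamma(b+\beta/2)}\cdot\frac{\Gamma(\beta/2)\Gamma(a+n\beta/2)}{\Gamma(n\beta/2)\Gamma(a+\beta/2)} .
\]
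So it suffices to prove that $\lambda\sim2qm_*$ as $q\to0$.

The test functions $((z\wedge1)^q-\varepsilon)^+$ have energy at most $2q^2m_*\int_0^1z^{q-1}dz=2qm_*$. Letting $\varepsilon\downarrow0$ gives $\lambda\le2qm_*/\int(z\wedge1)^{2q}d\Pi$, and the denominator tends to one.

Conversely, take an admissible $g$ in \eqref{eq:lambda} with $\mathcal E(g)\le\lambda+q^2$. By \eqref{eq:gap}, $\int|g^2-1|\,d\Pi\to0$ as $q\to0$. Fix $\varepsilon\in(0,1)$. Let $R'$ be the set of $(\omega,y')$ for which all coordinates of $y'$ exceed $\sqrt\varepsilon$, and put $R=(0,\varepsilon)\times R'$. On $R$ we have $\chi\ge\chi_\varepsilon$, where $\chi_\varepsilon$ does not depend on $\kappa$ and tends to one as $\varepsilon\downarrow0$. Since $g=0$ for small $z$, the Cauchy--Schwarz inequality gives, on $R$,
\[
 g^2\le\frac1q\int_0^\varepsilon z^{1-q}(\partial_zg)^2\,dz,\qquad z(\partial_zg)^2\le u_1(\partial_{u_1}g)^2+v_1(\partial_{v_1}g)^2 .
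\]
Consequently
\[
 \chi_\varepsilon\,\frac{\varepsilon^\kappa}{\kappa}\,\mathfrak m(R')-o(1)\le\int_Rg^2\,d\Pi\le\frac{\varepsilon^\kappa}{\kappa}\cdot\frac{\lambda+q^2}{2q\,\chi_\varepsilon}.
\]
Let $q\to0$ and then $\varepsilon\to0$. Since $\mathfrak m(R')/m_*\to1$ in this limit, we obtain $\liminf\lambda/(2qm_*)\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} T.~H. Baker and P.~J. Forrester. The Calogero--Sutherland model and generalized classical polynomials. \emph{Comm. Math. Phys.} 188 (1997), 175--216.

\bibitem{BBT} Q.~Berger, L.~B\'ethencourt and C.~Tardif. On joint returns to zero of Bessel processes. arXiv:2406.19344.

\bibitem{Breiman} L.~Breiman. First exit times from a square root boundary. In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part~2, 1967, 9--16.

\bibitem{Bru} M.-F. Bru. Wishart processes. \emph{J. Theoret. Probab.} 4 (1991), 725--751.

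\bibitem{Demni} N.~Demni. Radial Dunkl processes: existence and uniqueness, hitting time, beta processes and random matrices. arXiv:0707.0367.

\bibitem{ES} H.~J. Engelbert and W.~Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985), 287--314.

\bibitem{Forrester} P.~J. Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, 2011.

\bibitem{GM14} P.~Graczyk and J.~Ma\l ecki. Strong solutions of non-colliding particle systems. \emph{Electron. J. Probab.} 19 (2014).

\bibitem{GM19} P.~Graczyk and J.~Ma\l ecki. On squared Bessel particle systems. \emph{Bernoulli} 25 (2019); arXiv:1707.06295.

\bibitem{JK} B.~Jourdain and E.~Kahn. Strong solutions to a beta-Wishart particle system. \emph{J. Theoret. Probab.} 35 (2022); arXiv:2003.08699.

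\bibitem{LMS} J.~Lenczewska, J.~Ma\l ecki and S.~So\l tysiak. Squared Bessel particle systems with weak repulsion. arXiv:2611.18356.

\bibitem{M26} J.~Ma\l ecki. Generalized Bessel--Dunkl diffusions. arXiv:2605.23529.

\bibitem{Profeta} C.~Profeta. On the simultaneous zeroes of Bessel processes. arXiv:2610.25990.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Rosler} M.~R\"osler. Generalized Hermite polynomials and the heat equation for Dunkl operators. \emph{Comm. Math. Phys.} 192 (1998), 519--542.

\end{thebibliography}

\end{document}
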